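\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title{The Connectivity of Complexes of Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BD_n^d$ be the simplicial complex of graphs on $n$ vertices, loops allowed, in which every vertex has degree at most $d$. Its connectivity is known for $d=1$, but for $d\ge2$ not even the growth rate in $n$ has been determined. We prove three results for fixed $d$. First, the reduced integral homology vanishes below degree $\frac{d^2}{2d+1}n-o(n)$. Second, for each odd prime $p\le 2d+1$ there is $p$-torsion in degree $(\frac d2-\frac14+\frac1{4p})n+O(1)$. Third, if $2d+1$ is prime, then the connectivity is $\frac{d^2}{2d+1}n+O(1)$, and the bottom nonvanishing homology group is a finite $(2d+1)$-group for large $n$. The vanishing is obtained by splitting the vertex set and reducing to the cohomology of a Borel subgroup of an orthogonal group of bounded rank.
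\end{abstract}

\maketitle

\section{Introduction}

A graph in this paper may have loops but no multiple edges, and a loop contributes two to the degree of its vertex. For $\lambda\in\N^n$, consider the graphs on $[n]=\{1,\dots,n\}$ in which each vertex $a$ has degree at most $\lambda_a$. Their edge sets form a simplicial complex $\BD^\lambda$, which we denote by $\BD_n^d$ when all $\lambda_a$ equal $d$. Thus $\BD_n^1$ is the matching complex.

Reiner and Roberts \cite{RR} related these complexes to the syzygies of the quadratic Veronese ring and computed their rational homology; see also \cite{KRW} and the survey \cite{Wachs}. Much less is known over the integers. Let $\nu_n^d$ be the least degree in which $\BD_n^d$ has nonzero reduced integral homology. For fixed $d$ and large $n$ the complex is simply connected, so that its connectivity is $\nu_n^d-1$.

For $d=1$ we have $\nu_n^1=\lceil\frac{n-4}3\rceil$ when $n\ge3$. The lower bound is due to Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{BLVZ}. Its sharpness is due to Bouc \cite{Bouc} and to Shareshian and Wachs \cite{ShWa}, and the bottom group is a $3$-group for large $n$.

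For $d\ge2$ the problem has remained open. Jonsson \cite[Th.~12.8]{Jbook} proved a lower bound of the form $\frac{d^2+3d-1}{2(d+4)}n-O(1)$ for the subcomplex of graphs without loops, and he remarked that he did not expect it to be sharp. For $d=2$ and $d=3$ he improved the coefficient to $7/9$ and $11/9$. We know of no better lower bounds for fixed $d$, with or without loops; Singh \cite{Singh} treated the loopless case $d=n-2$. In the other direction, Jonsson \cite{J3} found $3$-torsion showing that $\nu_n^d\le(\frac d2-\frac16)n+O(1)$. For large $d$, the two coefficients are roughly $\frac d2-\frac12$ and $\frac d2-\frac16$.

We improve both bounds for every $d\ge2$. All asymptotic statements refer to fixed $d$ and $n\to\infty$. Our main result is the following:

\begin{introthm}\label{lower-thm}
For every $d\ge1$, we have that
\[
\nu_n^d\ge\frac{d^2}{2d+1}\,n-o(n)=\Big(\frac d2-\frac14+\frac1{4(2d+1)}\Big)n-o(n).
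\]
\end{introthm}

The proof has three steps. In Section~\ref{group-sec}, we express the homology of $\BD^\lambda$ as the cohomology of a parabolic subgroup of an orthogonal group, whose rank grows with $\lambda$. In Section~\ref{top-sec}, we use support varieties to bound the top nonvanishing cohomology for a group of fixed rank. In Section~\ref{field-sec}, we show that a smallest counterexample has almost constant $\lambda$, which brings the rank down to a constant. The tool for this last step is the filtration with respect to a vertex set that Bouc \cite{Bouc} and Jonsson \cite{Jexact} used for the matching complex; see Section~\ref{split-sec}.

In Section~\ref{torsion-sec}, we construct cycles that give an upper bound:

\begin{introthm}\label{upper-thm}
Let $p\le2d+1$ be an odd prime. For large $n$, the homology of $\BD_n^d$ contains an element of order $p$ in a degree $(\frac d2-\frac14+\frac1{4p})n+O(1)$.
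\end{introthm}

The case $p=3$ is contained in \cite{J3}. Andersen \cite{Andersen} found $5$-torsion in $\BD_7^2$, and Jonsson \cite{Jmore} detected further torsion in matching complexes by computer and conjectured where it occurs in general.

By the prime number theorem, Theorems~\ref{lower-thm} and \ref{upper-thm} locate $\nu_n^d/n$ asymptotically in an interval of length $o(1/d)$. For infinitely many $d$ the interval is a point, and the error term can be improved:

\begin{introthm}\label{prime-thm}
If $p=2d+1$ is prime, then
\[
\nu_n^d=\frac{d^2}{2d+1}\,n+O(1).
\]
Moreover, there is an $\epsilon>0$ such that $\tilde H_j(\BD_n^d;\Z)$ is a finite $p$-group for all large $n$ and all $j\le\nu_n^d+\epsilon n$.
\end{introthm}

See Figure~\ref{slope-fig} for small $d$. When $2d+1$ is composite, we do not determine the exact coefficient. We also fall short of it for graphs without loops, where Section~\ref{loopless-sec} gives the following:

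\begin{introthm}\label{loopless-thm}
Let $p\le 2d+1$ be an odd prime. The bottom nonvanishing homology of the complex of loopless graphs in $\BD_n^d$ lies in a degree between
\[
\Big(\frac d2-\frac14+\frac1{4(2d+5)}\Big)n-o(n)\quad\text{and}\quad\Big(\frac d2-\frac14+\frac1{4p}\Big)n+O(1).
\]
\end{introthm}

This lower bound has a larger coefficient than those of \cite{Jbook} for every $d\ge3$.

\begin{figure}[htb]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & $d=2$ & $3$ & $4$ & $5$ & $6$\\
\hline\hline
Lower bound in \cite{Jbook} & $7/9$ & $11/9$ & $27/16$ & $13/6$ & $53/20$\\
\hline
Theorem~\ref{lower-thm} & $4/5$ & $9/7$ & $16/9$ & $25/11$ & $36/13$\\
\hline
Theorem~\ref{upper-thm} & $4/5$ & $9/7$ & $25/14$ & $25/11$ & $36/13$\\
\hline
Upper bound in \cite{J3} & $5/6$ & $4/3$ & $11/6$ & $7/3$ & $17/6$\\
\hline
\end{tabular}
\end{center}
\caption{The coefficient of $n$ in bounds on $\nu_n^d$. The first row refers to loopless graphs.}
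\label{slope-fig}
\end{figure}

\subsection{Notation}

We write $|\lambda|=\sum_a\lambda_a$ and $d^n=(d,\dots,d)$. For partitions, $\lambda'$ is the conjugate of $\lambda$, and $\mu\rhd\lambda$ means that $\mu$ has the same size as $\lambda$ and strictly dominates it. For $\chi\in\Z^k$ we put $\|\chi\|=\max_i|\chi_i|$.

Let $\F$ be an algebraically closed field. Unless otherwise stated, it has characteristic $p>0$. Consider the Koszul complex
\[
K=\Lambda(e_{ab}:1\le a\le b\le n)\otimes\F[x_1,\dots,x_n],\qquad\partial e_{ab}=x_ax_b,
\]
with the convention $e_{ba}=e_{ab}$. It is $\N^n$-graded, $e_{ab}$ having the same weight as $x_ax_b$. Its part $K_\lambda$ of weight $\lambda$ is the augmented chain complex of $\BD^\lambda$, and $H_i(K_\lambda)=\tilde H_{i-1}(\BD^\lambda;\F)$. An element of $K_\lambda$ of exterior degree $i$ has polynomial degree $|\lambda|-2i$, which we call its \emph{deficiency}. Define
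\[
F(\lambda)=\max\{|\lambda|-2i:H_i(K_\lambda)\neq0\},
\]
with $F(\lambda)=-\infty$ if $K_\lambda$ is acyclic. Permuting the entries of $\lambda$ or inserting zeros does not change $F(\lambda)$. By universal coefficients,
\begin{equation}\label{nu-eq}
\nu_n^d=\tfrac12\big(dn-\max\nolimits_pF(d^n)\big)-1,
\end{equation}
where the maximum is over all prime characteristics.

For $n\ge10$, any four edges are disjoint from a fifth. Hence any four vertices of $\BD_n^d$ span a subcomplex of a star, which gives the simple connectivity mentioned above.

For odd $p$, let $L(x)$ be the piecewise linear function on $[0,\infty)$ that agrees with $x/(2x+1)$ at the nodes $x=(p^r-1)/2$, $r\ge0$. For $p=2$, put $L(x)=0$. Then $L$ is concave and nondecreasing, and $L(x)\le x/(2x+1)$. For an integer $k\ge1$, equality holds exactly when $2k+1$ is a power of $p$.

\subsection{Two known results}

Our reference for algebraic groups is Jantzen \cite{Jantzen}. Let $C$ be a vector space. For a sequence $\lambda$, write $\Lambda^\lambda C=\bigotimes_a\Lambda^{\lambda_a}C$. For a partition $\tau$, let $\nabla(\tau)$ be the induced $\GL(C)$-module of highest weight $\tau$.

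\begin{theorem}[\cite{Boffi,Donkin,Jantzen}]\label{good-thm}
The $\GL(C)$-modules $\Lambda^jC$, $\Sym^jC$, $\Sym^j(\Lambda^2C)$ and $\Sym^j(\Sym^2C)$ have good filtrations, and the same holds with $C^*$ in place of $C$. The class of modules with a good filtration is closed under tensor products, and its members have no higher cohomology. If $\mu$ is a partition and $\dim C\ge|\mu|$, then $\Lambda^\mu C$ maps onto $\nabla(\mu')$, and the kernel is filtered by modules $\nabla(\tau')$ with $\tau\rhd\mu$.
\end{theorem}

Next, let $E$ be a vector space defined over $\F_p$. Fix $r\ge1$, and write the points of $\X=\mathfrak{gl}(E)^r$ as $\alpha=(\alpha_0,\dots,\alpha_{r-1})$. Grade $\F[\X]$ by giving the entries of $\alpha_\ell$ degree $2p^\ell$. The homomorphisms $\mathbb{G}_{a(r)}\to\GL(E)$ correspond bijectively to the tuples $\alpha$ of commuting matrices with $\alpha_\ell^p=0$, via $t\mapsto\prod_\ell\exp(t^{p^\ell}\alpha_\ell)$ \cite{SFB1}.

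\begin{theorem}[Friedlander, Suslin and Bendel \cite{FS,SFB1,SFB2}]\label{sfb-thm}
Let $B\subseteq\GL(E)$ be a closed subgroup scheme defined over $\F_p$, let $H$ be its $r$th Frobenius kernel, and let $M$ be a finite-dimensional $B$-module. Then $H^*(H,M)$ is a finitely generated graded $\F[\X]$-module. It is equivariant for $B/H$, which acts on $\X$ by conjugation through the Frobenius morphism. Every point of its support is a tuple that corresponds to a homomorphism $\mathbb{G}_{a(r)}\to B$.
\end{theorem}

If $B$ preserves a nondegenerate symmetric bilinear form, then the $\alpha_\ell$ in such a tuple are skew-adjoint. Indeed, the adjoint of the homomorphism corresponds to the adjoint tuple, and its inverse corresponds to $-\alpha$.

\section{Splitting the vertex set}\label{split-sec}

The following is the filtration of \cite[\S2]{Jexact}, applied to arbitrary degree bounds.

\begin{lemma}\label{split-lem}
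Let $[n]$ be the disjoint union of $S$ and $T$, and let $F(\lambda)$ be finite. Then there are $\sigma\in\N^S$ and $\tau\in\N^T$, bounded entrywise by $\lambda$, such that $F(\lambda)\le F(\sigma)+F(\tau)$.
\end{lemma}

\begin{proof}
Filter $K_\lambda$ by the number of edges between $S$ and $T$. The associated graded complex has one summand for each set of such edges. This summand is a shift of $K_\sigma\otimes K_\tau$, where $\sigma$ and $\tau$ record the degrees that remain available. The identification preserves deficiency, so the K\"unneth formula gives the claim.
\end{proof}

For a single vertex we have $F(0)=0$, $F(1)=1$ and $F(j)=-\infty$ for $j\ge2$. Hence $F(\lambda)\le n$ for all $\lambda\in\N^n$. Define
\[
F_k(n)=\max\{F(\lambda):\lambda\in\{0,\dots,k\}^n\}.
\]
By Lemma~\ref{split-lem}, $F_k$ is subadditive, and so
\[
f(k)=\lim_{n\to\infty}F_k(n)/n=\inf_nF_k(n)/n
\]
exists. We have $0\le f(k)\le1$ and $f(0)=0$.

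\section{The homology of $\BD^\lambda$ as group cohomology}\label{group-sec}

\subsection{The groups}\label{groups-sec}

Let $C$ have basis $u_1,\dots,u_w$, and put $E=C\oplus\F u_0\oplus C^*$. Equip $E$ with the symmetric bilinear form in which $C$ and $C^*$ are isotropic and dual to each other, and $u_0$ is orthogonal to both and has norm $1$. Let $N$ be the group scheme of isometries that fix $C$ pointwise and have the form
\[
u_0\mapsto u_0+c,\qquad\varphi\mapsto\varphi-\varphi(c)u_0+Y\varphi\quad(\varphi\in C^*),
\]
where $c\in C$ and $Y\colon C^*\to C$. The defining equation and the product are
\[
Y+Y^T+cc^T=0,\qquad(c,Y)(c',Y')=(c+c',\,Y+Y'-cc'^T).
\]
This makes sense over $\Z$. A basis of $\Z[N]$ is given by the products of a monomial in the $Y_{ij}$, $i\le j$, and a squarefree monomial in the $c_i$. We grade $\Z[N]$ by $\deg c_i=1$ and $\deg Y_{ij}=2$. Note that $N$ is not reduced when $p=2$.

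Put $P=\GL(C)\ltimes N$. Let $B_w$ be the subgroup of $P$ that is upper triangular in the basis $u_1,\dots,u_w,u_0,u_w^*,\dots,u_1^*$, and let $U_w$ be its unipotent part. The characters of $B_w$ form the lattice $\Z^w$ with basis $\varepsilon_1,\dots,\varepsilon_w$. The matrix entries that generate $\F[U_w]$ have weights $-\rho$, where $\rho$ is one of $\varepsilon_i\pm\varepsilon_j$ ($i<j$), $\varepsilon_i$ and $2\varepsilon_i$. We refer to these $\rho$ as \emph{roots}.

\subsection{The comparison}

The next result is a form of the Ringel self-duality of Schur algebras \cite{Donkin}.

\begin{proposition}\label{howe-prop}
If $w\ge|\lambda|$, then $H_i(K_\lambda)\cong H^{|\lambda|-i}(P,\Lambda^\lambda C)$ for all $i$.
\end{proposition}

\begin{proof}
First, $\F[N]$ has a good filtration over every field. Outside characteristic $2$ it is $\Sym(C^*)\otimes\Sym(\Lambda^2C^*)$. In characteristic $2$, the powers of the ideal $(c_1,\dots,c_w)$ give a filtration with associated graded module $\Lambda(C^*)\otimes\Sym(\Sym^2C^*)$. By Theorem~\ref{good-thm} and the normalized Hochschild complex of $N$, it follows that $H^*(P,\Lambda^\lambda C)$ is the cohomology of the complex
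\[
X^j=\big(\F[N]_+^{\otimes j}\otimes\Lambda^\lambda C\big)^{\GL(C)}.
\]
Since there is no higher $\GL(C)$-cohomology over any field, $X=X_\Z\otimes\F$, where $X_\Z$ is defined in the same way over $\Z$ \cite[I.4.18]{Jantzen}.

Put $D=|\lambda|$. The module $X^j$ is a direct sum of pieces $X_s$, one for each composition $s=(s_1,\dots,s_j)$ of $D$ giving the degrees of the tensor factors. The iterated coproduct $\F[N]_t\to(C^*)^{\otimes t}$ induces maps
\[
X_s\to X^D=\operatorname{Hom}_{\GL(C)}(C^{\otimes D},\Lambda^\lambda C).
\]
The target has a basis indexed by the words of content $\lambda$ in letters $\xi_1,\dots,\xi_n$. A word sends the tensor factors in the positions of $\xi_a$ to the $a$th exterior power, with the usual sign. Permuting the tensor factors permutes the positions, twisted by the sign character.

We claim that $X_s\to X^D$ is injective over every field. An element of $X_s$ is a homomorphism defined on $\Lambda^\lambda C^*$. This module is a quotient of $(C^*)^{\otimes D}$, so it is generated by a vector of weight $-\varepsilon_1-\dots-\varepsilon_D$. It is therefore enough to show that the iterated coproduct is injective on the span of the monomials in $c_i$ and $Y_{ij}$ ($i<j$) with no repeated index. Up to sign, such a monomial maps to the shuffle product of the words $i$ and $ij$ given by its factors. The lexicographically largest term is the concatenation of these words in decreasing order of first letters. It has coefficient one and determines the monomial, which proves the claim.

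Over $\Q$, the Lie algebra of $N$ is the free two-step nilpotent Lie algebra on $C$. Hence the iterated coproduct identifies $\Q[N]$ with the annihilator of the ideal generated by the elements $[[u,u'],u'']$ in the tensor algebra of $C$. The sign twist turns these relations into
\[
(\xi_a\xi_b+\xi_b\xi_a)\xi_c=\xi_c(\xi_a\xi_b+\xi_b\xi_a).
\]
Let $A_\Q$ be the algebra that they define, and let $A$ be the subring generated by the $\xi_a$. Over $\Q$, we conclude that $X_s$ is the dual of the weight $\lambda$ part of $A_{s_1}\otimes\dots\otimes A_{s_j}$, viewed as a quotient of the span of the words. By the claim, the integral form of $X_s$ is saturated in $X_\Z^D$, so the same is true over $\Z$. By coassociativity, the differential of $X$ is the alternating sum of the inclusions between these submodules. Thus $X$ is the weight $\lambda$ part of the cobar complex, and it computes $\operatorname{Ext}^*_{A\otimes\F}(\F,\F)_\lambda$.

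Finally, $A$ is the Clifford algebra of the generic quadratic form. It is generated by the $\xi_a$ and the central elements $y_{aa}=\xi_a^2$ and $y_{ab}=\xi_a\xi_b+\xi_b\xi_a$ ($a<b$). The monomials that are ordered and squarefree in the $\xi_a$ form a basis. Hence $A\otimes\F$ is a Koszul algebra in the inhomogeneous sense of Priddy \cite{Priddy}, and its cohomology is computed by the dual quadratic complex. Up to signs, this complex is $K$, with $x_a$ dual to $\xi_a$ and $e_{ab}$ dual to $y_{ab}$. All these generators have cohomological degree one, so exterior degree $i$ in weight $\lambda$ corresponds to cohomological degree $|\lambda|-i$.
\end{proof}

\subsection{Reduction of the rank}

\begin{lemma}\label{rank-lem}
Let $\lambda$ be a partition with $n$ parts, zeros allowed, such that $F(\lambda)$ is finite and $F(\mu)<F(\lambda)$ for all $\mu\rhd\lambda$. Let $1\le k\le|\lambda|$, and put $c=\sum_{j>k}(j-k)\lambda'_j$. Then $H^e(B_k,\chi)\neq0$ for some $e$ and $\chi$ with
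\[
2e\ge|\lambda|+F(\lambda)-2c\quad\text{and}\quad\|\chi\|\le n+c.
\]
\end{lemma}

\begin{proof}
Take $w=|\lambda|$ and $e_0=(|\lambda|+F(\lambda))/2$. By Proposition~\ref{howe-prop}, $H^{e_0}(P,\Lambda^\lambda C)\ne0$, whereas $\Lambda^\mu C$ has no cohomology in degrees at least $e_0$ when $\mu\rhd\lambda$. By Theorem~\ref{good-thm} and descending induction on $\mu$, the same vanishing holds for $\nabla(\mu')$. Hence $H^{e_0}(P,\Lambda^\lambda C)$ embeds in $H^{e_0}(P,\nabla(\lambda'))$. By Kempf's vanishing theorem, the latter group is $H^{e_0}(B_w,\chi_\lambda)$, where $\chi_\lambda=\sum_j\lambda'_j\varepsilon_{w+1-j}$ is the lowest weight of $\nabla(\lambda')$.

Let $R$ be the kernel of the split projection $U_w\to U_k$ given by the last $k$ basis vectors of $C$. Define a linear form $h$ by $h(\varepsilon_i)=\max\{w-k+1-i,0\}$. Then $h(\chi_\lambda)=c$, and $h$ vanishes on the roots of $U_k$. Each root of $R$ has $h\ge1$ and involves at most one of the last $k$ coordinates, with coefficient $\pm1$.

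Consider the spectral sequence $H^a(U_k,H^b(R,\F))\Rightarrow H^{a+b}(U_w,\F)$ in weight $-\chi_\lambda$. Only weights of $H^b(R,\F)$ with $h=-c$ contribute. Such a weight is the negative of a sum of at least $b$ and at most $c$ roots of $R$. So $b\le c$, and the restriction $\eta$ of the weight to the last $k$ coordinates satisfies $\|\eta\|\le c$. Filtering by weights, we obtain $H^{e_0-b}(B_k,\chi)\ne0$ for some $\chi=(\lambda'_k,\dots,\lambda'_1)+\eta$.
\end{proof}

\section{Top nonvanishing cohomology}\label{top-sec}

In this section we fix $k\ge1$ and prove the following.

\begin{theorem}\label{top-thm}
Suppose that $H^e(B_k,\chi)\ne0$.
\begin{itemize}
\item[(1)] For every $\epsilon>0$, we have $2e\le(k+L(k)+\epsilon)\|\chi\|+O(1)$, where the implied constant depends only on $k$, $p$ and $\epsilon$.
\item[(2)] If $p=2k+1$, then $2e\le(k+L(k))\|\chi\|+2k^2$.
\end{itemize}
\end{theorem}

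\subsection{A weight filtration}

Put $q=p^r$, and let $M$ be a finite-dimensional module over $\F[\alpha_0,\dots,\alpha_{r-1}]/(\alpha_0^p,\dots,\alpha_{r-1}^p)$. For $0\le j<q$ with base $p$ digits $j_\ell$, write $\alpha^j=\prod_\ell\alpha_\ell^{j_\ell}$. Let $I_a$ be the span of the $\alpha^j$ with $j\ge a$. Since $\alpha^i\alpha^j$ is either $\alpha^{i+j}$ or zero, we have $I_aI_b\subseteq I_{a+b}$. Define
\[
M^a=I_aM,\qquad M_b=\{v:I_{b+1}v=0\},\qquad W_t=\sum_{a-b\ge t}M^a\cap M_b.
\]
For $r=1$, this is the monodromy filtration of a nilpotent operator \cite[1.6]{Deligne}. In general,
\begin{equation}\label{raise-eq}
\alpha_\ell W_t\subseteq W_{t+2p^\ell}.
\end{equation}

Choose a basis of $M$ adapted to both chains $(M^a)$ and $(M_b)$. A basis vector $v$ has \emph{type} $(a,b)$ if $a$ is maximal and $b$ is minimal with $v\in M^a\cap M_b$. Then $W_t$ is spanned by the basis vectors with $a-b\ge t$. Summing over the basis, define
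\[
\gap(M)=\frac{\dim M}2-\frac1q\sum_v|a-b|.
\]

\begin{lemma}\label{gap-lem}
We have $\gap(M)\ge0$. If $p$ and $\dim M$ are odd, then $\gap(M)\ge\frac1{2Q}$, where $Q$ is the largest power of $p$ not exceeding $\dim M$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, the gap is $\dim M/2$. Let $r\ge1$, and put $x=\alpha_{r-1}$ and $q'=q/p$. We have $I_{a+q'}=xI_a$. Hence, for $b\ge q'-1$, the operator $x$ maps $M^a\cap M_b$ onto $M^{a+q'}\cap M_{b-q'}$ with kernel $M^a\cap\ker x$. The number of basis vectors of type $(a,b)$ is the mixed second difference of $\dim(M^a\cap M_b)$. Thus the types $(a,b)$ and $(a+q',b-q')$ occur equally often when $b\ge q'$.

It follows that the multiset of types splits into \emph{strings}
\[
\big(a'+iq',\ b'+(s-1-i)q'\big),\qquad 0\le i<s,
\]
where $0\le a',b'<q'$ and $1\le s\le p$. Put $\theta=(a'-b')/q$, and note that $|\theta|<1/p$. The contribution of a string to the gap is
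\[
\frac s2-\sum_{i=0}^{s-1}\Big|\frac{2i-s+1}p+\theta\Big|=
\begin{cases}
\dfrac{s(p-s)}{2p}&\text{if $s$ is even,}\\[2ex]
\dfrac{s(p-s)+1}{2p}-|\theta|&\text{if $s$ is odd.}
\end{cases}
\]
For $p=2$ this is nonnegative, and we are done. Assume that $p$ is odd.

A string of length $s<p$ contributes at least $\frac{p-2}{2p}\ge\frac1{2p}$. To handle the strings of length $p$, view $M'=x^{p-1}M$ as a module over $\alpha_0,\dots,\alpha_{r-2}$. Its two chains are $M^{a'+(p-1)q'}$ and $M'\cap M_{b'}$. Hence the pairs $(a',b')$ of these strings are exactly the types of $M'$. Their total contribution is $\gap(M')/p$. This proves that $\gap(M)\ge0$.

Now let $\dim M$ be odd. If all strings have length $p$, then $\dim M=p\dim M'$, and the claim follows by induction. If there is a shorter string and $\dim M\ge p$, then $\gap(M)\ge\frac1{2p}\ge\frac1{2Q}$. It remains to show that $\gap(M)\ge\frac12$ when $\dim M<p$. For $\dim M=1$ the only type is $(0,0)$, and the gap is $\frac12$. Otherwise $p\ge5$. Two strings then contribute at least $\frac{p-2}p>\frac12$. A single string has odd length $s$ with $3\le s\le p-2$, and it contributes at least $\frac{2p-5}{2p}\ge\frac12$.
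\end{proof}

We apply this to the space $E$ of Section~\ref{groups-sec} with $w=k$. Let $G=\mathrm{SO}(E)$ if $p$ is odd. Let $G=\mathrm{Sp}(C\oplus C^*)$, acting trivially on $u_0$, if $p=2$. In both cases $B'=(B_k)_{\mathrm{red}}$ is a Borel subgroup of $G$. Let $Z\subseteq\X$ be the variety of commuting skew-adjoint tuples with $\alpha_\ell^p=0$, and put
\[
\kappa=q(k+L(k))/2.
\]

\begin{corollary}\label{cochar-cor}
For $\alpha\in Z$, the filtration $(W_t)$ of $E$ is the weight filtration of a cocharacter of $G$. This cocharacter is conjugate to some $\gamma=(\gamma_1,\dots,\gamma_k)\in\Z^k$ with $\sum_i|\gamma_i|\le\kappa$.
\end{corollary}

\begin{proof}
As the $\alpha_\ell$ are skew-adjoint, $(E^a)^\perp=E_{a-1}$. Thus the dual of an adapted basis is adapted, with $a$ and $b$ interchanged, and $W_t^\perp=W_{1-t}$. For odd $p$, the filtration therefore comes from a cocharacter of $G$. By Lemma~\ref{gap-lem},
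\[
2\sum_i|\gamma_i|=\sum_v|a-b|\le q\Big(k+\frac12-\frac1{2Q}\Big)\le q(k+L(k)).
\]
The last inequality holds because $\frac12-\frac1{2Q}=L(\frac{Q-1}2)$ and $\frac{Q-1}2\le k$.

For $p=2$, we have $\langle v,u_0\rangle^2=\langle v,v\rangle$ for all $v$. Hence $\langle\alpha_\ell v,u_0\rangle^2=\langle v,\alpha_\ell^2v\rangle=0$. So $\alpha_\ell$ kills $u_0$ and preserves the symplectic space $C\oplus C^*$. The filtration again comes from a cocharacter of $G$, and $\gap(C\oplus C^*)\ge0$ gives $2\sum_i|\gamma_i|\le qk$.
\end{proof}

\subsection{Modules supported on $Z$}

The following weight argument is of the kind used in geometric invariant theory; compare Teleman \cite{Teleman}.

\begin{lemma}\label{tame-lem}
Let $M=\bigoplus_jM_j$ be a finitely generated graded $B'$-equivariant $\F[\X]$-module supported on $Z$. There is a constant $c$ such that $H^*(B',M_j\otimes\mu)=0$ for all characters $\mu$ and all $j>\kappa\|\mu\|+c$.
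\end{lemma}

\begin{proof}
Let $\mathcal{B}=G/B'$, and let $\mathcal{L}_\mu$ be the line bundle attached to $\mu$. The grading is an action of $\Gm$ on $\X$, and $M$ defines a $(G\times\Gm)$-equivariant coherent sheaf $\mathcal M$ on $G\times^{B'}\X\cong\mathcal B\times\X$. In terms of equivariant sheaf cohomology,
\[
H^*(B',M\otimes\mu)=H_G^*(\mathcal B\times\X,\mathcal M\otimes\mathcal L_\mu).
\]
Call a bounded complex $\mathcal F$ of such sheaves \emph{tame} if, for some $c$, the degree $j$ part of $H^*_G(\mathcal F\otimes\mathcal L_\mu)$ vanishes whenever $j>\kappa\|\mu\|+c$. If two terms of an exact triangle are tame, then so is the third.

We show by Noetherian induction on the closed stable subsets $Z'\subseteq Z$ that every sheaf $\mathcal F$ supported on $\mathcal B\times Z'$ is tame. Since $G\times\Gm$ is connected, we may filter $\mathcal F$ and assume that $Z'$ is irreducible and that $\mathcal F$ is a sheaf on the reduced variety $\mathcal B\times Z'$.

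On a dense open stable subset of $Z'$, all the spaces $E^a\cap E_b$ have constant dimension. There $\alpha\mapsto(W_t)$ is a $G$-equivariant and $\Gm$-invariant morphism to a flag variety $G/P_\gamma$. Here $\gamma$ is as in Corollary~\ref{cochar-cor}, and $P_\gamma$ is the stabilizer of its weight filtration. Let $\tilde Z$ be the closure of the graph of this morphism. The projection $\pi\colon\mathcal B\times\tilde Z\to\mathcal B\times Z'$ is proper and birational. The cone of $\mathcal F\to R\pi_*\pi^*\mathcal F$ is supported over a proper closed subset of $Z'$, so it is tame by induction. It remains to treat $R\pi_*\pi^*\mathcal F$.

Let $\X_\gamma\subseteq\X$ be the linear subspace defined by (\ref{raise-eq}) for the filtration of $\gamma$. Then $\tilde Z$ is closed in $G\times^{P_\gamma}\X_\gamma$. Consequently,
\[
H^*_G(R\pi_*\pi^*\mathcal F\otimes\mathcal L_\mu)=H^*_{P_\gamma}(\mathcal B\times\X_\gamma,\mathcal F'\otimes\mathcal L_\mu)
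\]
for a $(P_\gamma\times\Gm)$-equivariant coherent sheaf $\mathcal F'$ that does not depend on $\mu$.

We estimate the $\gamma$-weights of $H^*(\mathcal B\times\X_\gamma,\mathcal F'\otimes\mathcal L_\mu)$. By (\ref{raise-eq}), the functions of degree $j$ on $\X_\gamma$ have $\gamma$-weights at most $-j$. By the strong linkage principle \cite[II.6.13]{Jantzen}, the weights of $H^*(\mathcal B,\mathcal L_\mu)$ lie within bounded distance of the convex hull of the Weyl group orbit of $\mu$. Their $\gamma$-weights are therefore at most $\kappa\|\mu\|+O(1)$.

Now resolve $\mathcal F'$, equivariantly for the torus $\gamma(\Gm)\times\Gm$, by finite sums of line bundles pulled back from $\mathcal B$. Only the first $\dim\mathcal B+1$ terms affect the cohomology. Hence, for some $c$, the degree $j$ part of $H^*(\mathcal B\times\X_\gamma,\mathcal F'\otimes\mathcal L_\mu)$ has all $\gamma$-weights at most $\kappa\|\mu\|-j+c$.

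Finally, a $P_\gamma$-module whose $\gamma$-weights are all negative has no cohomology. Indeed, the functions on the unipotent radical have nonpositive $\gamma$-weights, and $\gamma$ is central in the Levi factor. Thus $R\pi_*\pi^*\mathcal F$ is tame.
\end{proof}

\subsection{Proof of Theorem~\ref{top-thm}}

Define a linear form by $\operatorname{ht}(\varepsilon_i)=k+1-i$. Every root has height at least one, and $\operatorname{ht}(\chi)\le\binom{k+1}2\|\chi\|$.

(1) Fix $r\ge1$, and let $H$ be the $r$th Frobenius kernel of $B_k$. The Frobenius morphism identifies $B_k/H$ with $B'$. This holds for $p=2$ as well, because $c_i^2=0$ in that case. Write $\chi=\chi_0+q\mu$ with $\chi_0\in\{0,\dots,q-1\}^k$, and put $M=H^*(H,\chi_0)$. We have a spectral sequence
\[
H^i(B',M_j\otimes\mu)\Rightarrow H^{i+j}(B_k,\chi).
\]
By Theorem~\ref{sfb-thm}, $M$ satisfies the hypotheses of Lemma~\ref{tame-lem}. There are only finitely many $\chi_0$, so a nonzero term has
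\[
j\le\kappa\|\mu\|+O(1)=\tfrac12(k+L(k))\|\chi\|+O(1),
\]
where the constants depend on $r$. Moreover, all $B'$-weights of $M_j\otimes\mu$ have height at most $\operatorname{ht}(\chi)/q$. A character with nonzero $i$th cohomology is a sum of at least $i$ roots, so $i\le\binom{k+1}2\|\chi\|/q$. Choosing $r$ large gives (1).

(2) The group $U_k$ has a central series with $k^2$ quotients isomorphic to $\Ga$, one for each positive root of $\mathrm{SO}(E)$. As a module for the torus, $H^*(U_k,\F)$ is thus a subquotient of the tensor product of their cohomology rings. For the root $\rho$, this ring has exterior generators of degree $1$ and weights $-p^i\rho$, $i\ge0$, and polynomial generators of degree $2$ and weights $-p^i\rho$, $i\ge1$ \cite[I.4.27]{Jantzen}. A class of weight $-m\rho$ therefore has degree at most $1+2m/p$. It follows that
\[
e\le k^2+\frac2p\operatorname{ht}(\chi)\le k^2+\frac{k(k+1)}{2k+1}\|\chi\|.
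\]
Since $L(k)=k/(2k+1)$, this is (2). \qed

\section{Bottom nonvanishing homology}

\subsection{Vanishing over a field}\label{field-sec}

Given real numbers $\alpha$ and $\beta$, define
\[
\Psi(\lambda)=F(\lambda)-\alpha n-\beta|\lambda|\qquad(\lambda\in\N^n,\ n\ge0).
\]

\begin{lemma}\label{extremal-lem}
Let $k\ge1$ and $\alpha,\beta>0$. Assume the following:
\begin{itemize}
\item[(i)] $f(j)<\alpha+\beta j$ for all $j\neq k$.
\item[(ii)] If $H^e(B_k,\chi)\ne0$, then $2e\le(k+\alpha+\beta k)\|\chi\|+O(1)$.
\end{itemize}
Then $\Psi$ is bounded from above.
\end{lemma}

\begin{proof}
Suppose not, and let $m$ be large. Take the least $n$ for which some $\lambda\in\N^n$ has $\Psi(\lambda)\ge m$. Then $n\ge m$, and there are finitely many such $\lambda$, because $F(\lambda)\le n$. Choose a weakly decreasing $\lambda$ that maximizes $\Psi$ on $\N^n$ and, subject to this, is maximal in dominance order. Then $F(\mu)<F(\lambda)$ for all $\mu\rhd\lambda$.

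Suppose that exactly $s\ge1$ entries of $\lambda$ equal $j$, where $j\ne k$. Apply Lemma~\ref{split-lem} with $S$ the set of these positions. We obtain $\tau\in\N^{n-s}$ with
\[
\Psi(\tau)\ge\Psi(\lambda)-F_j(s)+(\alpha+\beta j)s.
\]
By the minimality of $n$, this forces $F_j(s)>(\alpha+\beta j)s$. Since $F_j(s)\le s$, we get $j<1/\beta$. By (i), $s$ is then bounded independently of $m$.

Thus all but a bounded number of entries of $\lambda$ equal $k$, and the others are bounded. In particular, $|\lambda|=kn+O(1)$, and the number $c$ in Lemma~\ref{rank-lem} is bounded. That lemma gives $H^e(B_k,\chi)\ne0$ with $\|\chi\|\le n+O(1)$ and
\[
2e\ge|\lambda|+F(\lambda)-O(1)\ge(k+\alpha+\beta k)n+m-O(1).
\]
All implied constants are independent of $m$, which contradicts (ii).
\end{proof}

\begin{theorem}\label{field-thm}
For every $d$, we have $f(d)\le L(d)$. If $p=2d+1$, then $F(d^n)\le\frac d{2d+1}n+O(1)$.
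\end{theorem}

\begin{proof}
Suppose that $f(d)>L(d)$. Let $\beta_0\ge0$ be the slope of a supporting line of $L$ at $d$. For $\beta$ slightly larger than $\beta_0$, we have
\[
f(d)-\beta d>L(d)-\beta_0d\ge\max_{j}\,(L(j)-\beta j)\ge0.
\]
As $f$ is bounded, $f(j)-\beta j$ has a maximum on $\N$. Avoiding countably many values of $\beta$, we may assume that it is attained at a unique point $k$. The maximum is positive, so $k\ge1$.

Choose $\alpha<f(k)-\beta k$ larger than both $L(k)-\beta k$ and $\max_{j\neq k}(f(j)-\beta j)$; in particular $\alpha>0$. Then (i) holds, and (ii) follows from Theorem~\ref{top-thm}(1). So $\Psi$ is bounded from above. However, for each $n$ there is $\lambda\in\{0,\dots,k\}^n$ with $F(\lambda)\ge f(k)n$, and then $\Psi(\lambda)\ge(f(k)-\beta k-\alpha)n$. This is a contradiction.

For the second statement, take $k=d$, and let $\alpha+\beta x$ be the tangent to $x/(2x+1)$ at $x=d$. Condition (i) follows from the first statement and strict concavity, and (ii) follows from Theorem~\ref{top-thm}(2). Hence $\Psi(d^n)$ is bounded from above.
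\end{proof}

\subsection{Cycles that survive modulo $p$}\label{torsion-sec}

Let $p=2\delta+1$. For distinct vertices $a,b_0,\dots,b_s$, define
\[
\zeta(a;b_0,\dots,b_s)=\sum_{j=0}^s(-1)^jx_{b_j}\prod_{i\ne j}e_{ab_i}.
\]
This is a cycle, because $x_a\zeta=\partial(e_{ab_0}\cdots e_{ab_s})$. A \emph{block} is a set of $p$ vertices. We call its $\delta$ smallest elements \emph{centers} and the others, $b_0,\dots,b_\delta$, \emph{leaves}. The \emph{block cycle} is the product of $\zeta(a;b_0,\dots,b_\delta)$ over the centers $a$. It has weight $\delta$ at each vertex of the block and deficiency $\delta$.

\begin{lemma}\label{block-lem}
Let $z$ be a product of block cycles on disjoint blocks, and let $v$ be a vertex outside the blocks. Then neither $z$ nor $zx_v$ is a boundary in $K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be cyclic of order $p$, and let $E=\F\Gamma$ with the group elements as an orthonormal basis. This module is uniserial. Its submodule $C$ of dimension $\delta$ is isotropic, since $C^\perp$ is the submodule of dimension $\delta+1$. Choose a basis $u_i,u_0,u_i^*$ as in Section~\ref{groups-sec}, and put $\bar E=E/C$. The image of $u_0$ in $\bar E$ is $\Gamma$-invariant. So is the image of
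\[
u_0\otimes u_0+\sum_{i=1}^\delta u_i\otimes u_i^*
\]
in $E\otimes\bar E$, because it is the image of the tensor dual to the form.

Consider the algebra $\mathcal K=\bigotimes_{a=1}^n(\Lambda E\otimes\Sym\,\bar E)$. For $u\in E$, let $\theta_a(u)$ and $y_a(u)$ be its images in the exterior and symmetric parts of the $a$th factor. Give $\mathcal K$ the differential $\theta_a(u)\mapsto y_a(u)$. Then
\[
\Phi(x_a)=y_a(u_0),\qquad\Phi(e_{ab})=\theta_a(u_0)y_b(u_0)+\sum_i\theta_a(u_i)y_b(u_i^*)\quad(a\le b)
\]
defines a map of differential algebras $\Phi\colon K\to\mathcal K^\Gamma$.

The element $\Phi(\zeta(a;b_0,\dots,b_\delta))$ is alternating in the leaves, so the terms with $\theta_a(u_0)$ cancel. What remains is $\pm\theta_a(u_1)\cdots\theta_a(u_\delta)\,\Delta$, where $\Delta$ is the determinant with rows $(y_b(u_0),y_b(u_1^*),\dots,y_b(u_\delta^*))$, one for each leaf $b$.

In weight $j$, a factor of $\mathcal K$ is the complex
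\[
\Lambda^jE\to\Lambda^{j-1}E\otimes\bar E\to\dots\to\Sym^j\bar E.
\]
The inclusion of $\Lambda^jC$ is a quasi-isomorphism. For $j<p$, the inclusion of $\Sym^j\bar E$ has a cokernel consisting of free $\F\Gamma$-modules, because $\Gamma$ permutes the $i$-subsets of $\Gamma$ freely for $0<i<p$. Let $\mathcal K'$ be the tensor product of $\Lambda^\delta C$ at the centers and $\Sym^\delta\bar E$ at the leaves, with an extra factor $\bar E$ at $v$ in the case of $zx_v$. This is a subcomplex concentrated in one degree, and it contains the image of our cycle. Its inclusion in the corresponding weight space of $\mathcal K$ induces an isomorphism on Tate hypercohomology of $\Gamma$.

If the cycle were a boundary, its image would vanish in Tate hypercohomology and hence be a norm in $\mathcal K'$. To exclude this, use Cayley's identity (see \cite{CSS}):
\[
\det(\partial/\partial y)^\delta\,\Delta^\delta=\prod_{s=1}^\delta s(s+1)\cdots(s+\delta).
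\]
The right-hand side is nonzero in $\F$, since $2\delta<p$. Applying this operator in each block, we get a $\Gamma$-map from $\mathcal K'$ to $\F$ or to $\bar E$ that does not kill $\Phi(z)$ or $\Phi(zx_v)$, respectively. The norm vanishes on both targets, as they have dimension less than $p$.
\end{proof}

To reach the weight $d^n$, we build a larger cycle that maps to the given one under contraction of a fixed set of edges. Jonsson \cite{J3} detected $3$-torsion by a similar device.

\begin{lemma}\label{pad-lem}
Let $d\ge\delta$. For large $n$, there is an integral cycle of weight $d^n$ and deficiency $\delta n/p+O(1)$ that involves no loops and is not a boundary modulo $p$.
\end{lemma}

\begin{proof}
Take $\lfloor n/p\rfloor-c$ disjoint blocks, where $c$ is a sufficiently large constant depending on $d$. Let $z$ be the product of their block cycles, multiplied by some $x_v$ if necessary, so that the weight $\mu$ of $z$ has $dn-|\mu|$ even.

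There is a loopless graph $D$ with degree sequence $d^n-\mu$ and no edge inside a block. To see this, take a graph with as many edges as possible among the loopless graphs that have at most these degrees and no edge inside a block. Any two unsaturated vertices are adjacent or share a block, so their number is bounded. By the choice of $c$, the graph thus has many edges. If some vertex is unsaturated, then by parity there are two free slots, at vertices $u$ and $u'$ that may coincide. Choose an edge $yy'$ whose endpoints are not equal to, adjacent to, or in a block with $u$ or $u'$. Replacing it by $uy$ and $u'y'$ contradicts maximality.

Next, assign each edge of $D$ to a block. We require that a block and the edges assigned to it be pairwise disjoint, with no edge of $D$ between any two of them. For large $n$ this can be done greedily, with at most $2pd$ edges per block. Namely, at each step at most $n/(4p)$ blocks are full, and the current edge conflicts with only a bounded number of blocks.

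Suppose that a block receives the edges $u_1v_1,\dots,u_tv_t$, and let $a$ be one of its centers. Let $\mathcal E_i$ be the derivation of $K$ induced by $x_{v_i}\partial/\partial x_a$; it commutes with $\partial$ and sends $e_{ab}$ to $e_{v_ib}$ for $b\ne a$. Replace the factor $\zeta(a;b_0,\dots,b_\delta)$ of $z$ by the cycle
\[
\zeta'=\mathcal E_1\cdots\mathcal E_t\,\zeta(a;b_0,\dots,b_\delta,u_1,\dots,u_t).
\]
This raises the weight by one at each $u_i$ and each $v_i$ and preserves deficiency. Doing so in every block, we obtain a cycle $z'$ of weight $d^n$ without loops.

Contraction with an exterior generator anticommutes with $\partial$. Contracting $\zeta'$ with all the $e_{u_iv_i}$ gives $\pm\zeta(a;b_0,\dots,b_\delta)$. By construction, each edge of $D$ occurs only in the factor of $z'$ to which it was assigned. Hence contracting $z'$ with all edges of $D$ gives $\pm z$. By Lemma~\ref{block-lem}, $z'$ is not a boundary modulo $p$.
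\end{proof}

\subsection{Integral homology}\label{integral-sec}

We now let the characteristic vary and indicate it by a superscript. Homology over $\Q$ is no larger than homology in characteristic $2$. Hence $f^{(0)}(d)\le f^{(2)}(d)=0$ by Theorem~\ref{field-thm}.

Given $\epsilon>0$, choose $n_0$ with $F_d^{(0)}(n_0)\le\epsilon n_0$. For all but finitely many primes $\ell$, we have $F_d^{(\ell)}(n_0)=F_d^{(0)}(n_0)$. For these primes, subadditivity gives
\begin{equation}\label{uniform-eq}
F_d^{(\ell)}(n)\le\epsilon n+n_0\quad\text{for all }n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lower-thm}]
Combine (\ref{uniform-eq}) with Theorem~\ref{field-thm} for the finitely many remaining primes. This yields
\begin{equation}\label{all-eq}
\max_\ell F_d^{(\ell)}(n)\le\frac d{2d+1}\,n+o(n).
\end{equation}
Now apply (\ref{nu-eq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper-thm}]
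The cycle in Lemma~\ref{pad-lem} lies in degree $\frac12(d-\frac\delta p)n+O(1)$, and $\frac\delta p=\frac12-\frac1{2p}$. Since $f^{(0)}(d)=0$, the integral homology group in this degree is finite for large $n$. It contains a class that is not divisible by $p$, and so it has an element of order $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime-thm}]
For each prime $\ell\ne p$, we have $L^{(\ell)}(d)<d/(2d+1)$. By Theorem~\ref{field-thm} and (\ref{uniform-eq}), there is an $\epsilon>0$ such that
\[
F^{(\ell)}(d^n)\le\Big(\frac d{2d+1}-3\epsilon\Big)n
\]
for large $n$, simultaneously for $\ell=0$ and all primes $\ell\ne p$. For $\ell=p$, Theorem~\ref{field-thm} and Lemma~\ref{pad-lem} give $F^{(p)}(d^n)=\frac d{2d+1}n+O(1)$. Both statements follow from (\ref{nu-eq}) and universal coefficients.
\end{proof}

\subsection{Graphs without loops}\label{loopless-sec}

\begin{proof}[Proof of Theorem~\ref{loopless-thm}]
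The upper bound holds because the cycle in Lemma~\ref{pad-lem} involves no loops. For the lower bound, suppose that the loopless complex has a nonzero class of deficiency $m>d$ over $\F$. By (\ref{all-eq}) applied to $d+2$, it suffices to show that $m\le F_{d+2}(n)$.

For $S\subseteq[n]$, let $K^S\subseteq K$ be the subcomplex that omits the loops at the vertices in $S$. For $a\in S$, the complex $K^{S\setminus\{a\}}$ is the mapping cone of multiplication by $x_a^2$ on $K^S$. Let $h\in H_i(K^S_\lambda)$ be a nonzero class of deficiency at least $m$, where $\lambda_a=d$.

We claim that some power of $x_a^2$ kills $h$. When the bound at $a$ is at least $n$, filter by the number of edges that avoid $a$. For a fixed set of such edges, the available edges at $a$ form a full simplex, which is acyclic unless all other vertices are saturated. So if $h$ survived, we would have $2i=|\lambda|-\lambda_a$, and $h$ would have deficiency $d$. This proves the claim.

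Let $j_a\ge1$ be minimal with $x_a^{2j_a}h=0$. Then $x_a^{2j_a-2}h$ lifts to a nonzero class of $K^{S\setminus\{a\}}$. Its weight at $a$ is $d+2j_a$, and its deficiency exceeds that of $h$ by $2j_a-2$.

Starting with $S=[n]$ and treating the vertices one at a time, we arrive at a weight $\lambda$ with $\lambda_a=d+2j_a$ and $F(\lambda)\ge m+\sum_a(2j_a-2)$. Let $s$ be the number of vertices with $j_a\ge2$. Splitting them off by Lemma~\ref{split-lem}, we get $F(\lambda)\le s+F_{d+2}(n)$. Hence $m\le F_{d+2}(n)$.
\end{proof}

\section{Concluding remarks and open problems}

The argument in Section~\ref{integral-sec} gives slightly more than Theorem~\ref{lower-thm}, namely
\[
\nu_n^d\ge\tfrac12\big(d-\max\nolimits_\ell L^{(\ell)}(d)\big)n-o(n).
\]
In particular, the coefficient $d^2/(2d+1)$ is not optimal unless $2d+1$ is a prime power. For $d=7$, the ratio $\nu_n^7/n$ is asymptotically between $\frac{85}{26}-\frac1{4394}$ and $\frac{85}{26}$. We expect the following:

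\begin{conjecture}
Let $Q$ be the largest odd prime power not exceeding $2d+1$. Then $\nu_n^d=(\frac d2-\frac14+\frac1{4Q})n+o(n)$, and the same holds for loopless graphs.
\end{conjecture}

With loops, the first open case is $d=4$. Lemma~\ref{block-lem} does not extend as it stands to blocks of size $9$, because the constant in Cayley's identity is then divisible by $3$.

We have not made the error terms explicit. When $2d+1$ is prime, one may ask whether
\[
\nu_n^d=\left\lceil\frac{d^2n-\binom{d+1}2}{2d+1}\right\rceil-1
\]
for all large $n$. This is the known formula for $d=1$. For $d=2$ and $n=7$ it gives degree $4$, which is where Andersen \cite{Andersen} found $5$-torsion.

\begin{thebibliography}{99}

\bibitem{Andersen} J. L. Andersen, \emph{Determinantal rings associated with symmetric matrices: a counterexample}, Ph.D. thesis, University of Minnesota, 1992.

\bibitem{BLVZ} A. Bj\"orner, L. Lov\'asz, S. T. Vre\'cica and R. T. \v{Z}ivaljevi\'c, Chessboard complexes and matching complexes, \emph{J. London Math. Soc.} \textbf{49} (1994), 25--39.

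\bibitem{Boffi} G. Boffi, On some plethysms, \emph{Adv. Math.} \textbf{89} (1991), 107--125.

\bibitem{Bouc} S. Bouc, Homologie de certains ensembles de 2-sous-groupes des groupes sym\'etriques, \emph{J. Algebra} \textbf{150} (1992), 158--186.

\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians, \emph{Adv. in Appl. Math.} \textbf{50} (2013), 474--594.

\bibitem{Deligne} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem{Donkin} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} \textbf{212} (1993), 39--60.

\bibitem{FS} E. M. Friedlander and A. Suslin, Cohomology of finite group schemes over a field, \emph{Invent. Math.} \textbf{127} (1997), 209--270.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

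\bibitem{Jbook} J. Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.

\bibitem{Jexact} J. Jonsson, Exact sequences for the homology of the matching complex, \emph{J. Combin. Theory Ser. A} \textbf{115} (2008), 1504--1526.

\bibitem{Jmore} J. Jonsson, More torsion in the homology of the matching complex, \emph{Experiment. Math.} \textbf{19} (2010), 363--383.

\bibitem{J3} J. Jonsson, 3-torsion in the homology of complexes of graphs of bounded degree, \emph{Canad. J. Math.} \textbf{65} (2013), 843--862.

\bibitem{KRW} D. B. Karaguezian, V. Reiner and M. L. Wachs, Matching complexes, bounded degree graph complexes, and weight spaces of $GL_n$-complexes, \emph{J. Algebra} \textbf{239} (2001), 77--92.

\bibitem{Priddy} S. B. Priddy, Koszul resolutions, \emph{Trans. Amer. Math. Soc.} \textbf{152} (1970), 39--60.

\bibitem{RR} V. Reiner and J. Roberts, Minimal resolutions and the homology of matching and chessboard complexes, \emph{J. Algebraic Combin.} \textbf{11} (2000), 135--154.

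\bibitem{ShWa} J. Shareshian and M. L. Wachs, Torsion in the matching complex and chessboard complex, \emph{Adv. Math.} \textbf{212} (2007), 525--570.

\bibitem{Singh} A. Singh, Higher matching complexes of complete graphs and complete bipartite graphs, arXiv:2006.13632.

\bibitem{SFB1} A. Suslin, E. M. Friedlander and C. P. Bendel, Infinitesimal 1-parameter subgroups and cohomology, \emph{J. Amer. Math. Soc.} \textbf{10} (1997), 693--728.

\bibitem{SFB2} A. Suslin, E. M. Friedlander and C. P. Bendel, Support varieties for infinitesimal group schemes, \emph{J. Amer. Math. Soc.} \textbf{10} (1997), 729--759.

\bibitem{Teleman} C. Teleman, The quantization conjecture revisited, \emph{Ann. of Math.} \textbf{152} (2000), 1--43.

\bibitem{Wachs} M. L. Wachs, Topology of matching, chessboard, and general bounded degree graph complexes, \emph{Algebra Universalis} \textbf{49} (2003), 345--385.

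\end{thebibliography}

\end{document}
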